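\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\la}{\lessapprox}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\title{On the possible motions of a rigid body in a two-dimensional ideal flow with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A rigid body moves freely in a planar ideal fluid. We show that for every weak solution with vorticity bounded in $L^p$, $1<p<\infty$, the trajectory of the body is of class $C^\beta$ for all $\beta<2p$, and that the exponent $2p$ is optimal for every shape. The proof goes through a criterion on velocity increments, which gives the exponent $2/(1-\alpha)$ for $C^\alpha$ flows and the exponent $3$ at the Onsager regularity. Conversely, every curve with enough derivatives, namely $2p$ plus an absolute constant, is exactly the trajectory of a disc in an unforced flow with vorticity in $L^1\cap L^p$. The motions of a disc in flows with vorticity in all the spaces $L^p$, $p<\infty$, are precisely the $C^\infty$ curves.
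\end{abstract}

\section{Introduction}

This paper deals with a rigid body moving freely in an incompressible perfect fluid which fills the rest of the plane. We ask which motions can occur when the flow is too rough to belong to the class of Yudovich \cite{Yudovich}. We determine how smooth such a motion has to be, and we show that for a disc smoothness is essentially the only constraint.

\medskip
Let $\So\subset\R^2$ be a closed, bounded, simply connected domain with $C^\infty$ boundary, and let $\F:=\R^2\setminus\So$. The body has mass $m>0$ and moment of inertia $\mathcal J>0$, and the center of mass of $\So$ is the origin. At time $t$ it occupies $h(t)+Q(t)\So$, where $Q(t)$ is the rotation of angle $\theta(t)$. If $u$ is the velocity of the fluid, of density $1$, we set
\[
v(t,x):=Q(t)^Tu(t,h(t)+Q(t)x),\qquad \ell:=Q^Th',\qquad r:=\theta',\qquad v_\So:=\ell+rx^\perp ,
\]
with $x^\perp=(-x_2,x_1)$. In these variables the equations of Euler and Newton are
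\begin{gather}
\label{E1}
\partial_tv+(v-v_\So)\cdot\nabla v+rv^\perp+\nabla\mathfrak p=0,\qquad \div v=0\quad\text{in }\F,\\
\label{E2}
v\cdot\mathbf n=v_\So\cdot\mathbf n\quad\text{on }\partial\So,\\
\label{E3}
m(\ell'+r\ell^\perp)=\int_{\partial\So}\mathfrak p\,\mathbf n\,ds,\qquad
\mathcal Jr'=\int_{\partial\So}\mathfrak p\,x^\perp\cdot\mathbf n\,ds ,
\end{gather}
where $\mathfrak p$ is the pressure and the unit normal $\mathbf n$ points out of the fluid.

We call \emph{admissible field} a divergence-free $v\in L^2_{loc}(\overline\F;\R^2)$ together with a vector $P_v=(\ell_v,r_v)\in\R^3$ such that \eqref{E2} holds. For admissible fields we put
\begin{align*}
\langle v,w\rangle&:=\int_\F v\cdot w+m\,\ell_v\cdot\ell_w+\mathcal Jr_vr_w,\\
b(a,v,w)&:=\int_\F\big[(a-a_\So)\cdot\nabla w+r_aw^\perp\big]\cdot v+m\,r_a\,\ell_w^\perp\cdot\ell_v .
\end{align*}
A \emph{weak solution} on $[0,T]$ is a measurable family of admissible fields $v(t)$ with the two following properties. First, for some $s\in[2,\infty)$,
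\begin{equation}\label{decay}
\sup_t\big(\|v(t)\|_{L^s(\F)}+|P_v(t)|\big)<\infty .
\end{equation}
Second, for every admissible $w\in C^1([0,T];C^1_c(\overline\F))$ with $P_w\in C^1$, and all $t_0<t_1$,
\begin{equation}\label{weak}
\langle v,w\rangle(t_1)-\langle v,w\rangle(t_0)=\int_{t_0}^{t_1}\big(\langle v,\partial_tw\rangle+b(v,v,w)\big)\,dt .
\end{equation}
This is the usual formulation, see \cite{GSlow,Sueur}. Condition \eqref{decay} excludes flows driven by a pressure gradient at infinity. We assume no energy inequality and no Lagrangian structure.

\medskip
Let us recall what is known. For the fluid alone, the smoothness in time of the particle paths goes back to Chemin \cite{Chemin}; see also \cite{Gamblin,Kato}. For classical solutions in a bounded container with analytic boundaries, the motion of a body is analytic \cite{GST}. For bounded vorticity, Glass and Sueur \cite{GS} proved that it is $C^\infty$, and Gevrey if $\partial\So$ is Gevrey. Global weak solutions exist for compactly supported initial vorticity in $L^p$, $p>1$ \cite{GSlow}, and for some vortex sheets, in which case the acceleration of the body is bounded \cite{Sueur}. For vorticity in $L^p$ the a priori estimates of \cite{GS} reach the derivatives of $(h,\theta)$ of order less than $p/2$, and they apply only to limits of smooth solutions. This is a real restriction, since recent works \cite{Choi,HQSZ} show that uniqueness fails for the fluid alone with unbounded vorticity.

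For $0<\mu<1$ we denote by $B^\mu_\sigma$ the uniformly local Besov space made of the restrictions to $\F$ of the functions $f$ on $\R^2$ such that
\[
\sup_{x_0\in\R^2}\Big(\|f\|_{L^\sigma(B(x_0,1))}+\sup_{0<|y|\leq1}|y|^{-\mu}\|f(\cdot+y)-f\|_{L^\sigma(B(x_0,1))}\Big)<\infty .
\]
Our first result applies to all weak solutions.

\begin{Theorem}\label{ThmReg}
Let $2<\sigma<\infty$ and let $v$ be a weak solution on $[0,T]$ which is bounded in $B^{1-2/\sigma}_\sigma$. Then $(h,\theta)\in C^\beta([0,T])$ for every $\beta<\sigma$. In particular:
\begin{enumerate}
\item[(i)] if $\curl v$ is bounded in $L^p(\F)$, $1<p<\infty$, then $(h,\theta)\in C^\beta$ for every $\beta<2p$;
\item[(ii)] if $v$ is bounded in $C^\alpha(\overline\F)$, $0<\alpha<1$, then $(h,\theta)\in C^\beta$ for every $\beta<2/(1-\alpha)$.
\end{enumerate}
Moreover, for two such solutions with the same initial data, the positions of the body differ by $O(t^\beta)$ as $t\to0$.
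\end{Theorem}

The exponent is optimal for every body.

\begin{Theorem}\label{ThmSharp}
Let $1<p<\infty$. There is a weak solution defined for all $t\in\R$, with finite and constant energy and with vorticity bounded in $L^1\cap L^p$, such that $(h,\theta)$ belongs to $C^\beta(I)$ for no $\beta>2p$ and no open interval $I$.
\end{Theorem}

This solution satisfies the assumption of Theorem \ref{ThmReg} with $\sigma=2p$, so that the exponent $\sigma$ in that theorem is optimal for every $\sigma>2$. Our third result is a converse to Theorem \ref{ThmReg}.

\begin{Theorem}\label{ThmAll}
Let the body be a homogeneous disc, of any mass and radius. Let $T>0$, $1<p<\infty$, and $g\in C^k([0,T];\R^2)$ with an integer $k\geq2p+62$. Then there is a weak solution on $[0,T]$, with vorticity bounded in $L^1\cap L^p$, such that
\[
h(t)=g(t)\quad\text{for all }t\in[0,T].
\]
If $g\in C^\infty$, the solution can be chosen with vorticity bounded in $L^p$ for every $p\in[1,\infty)$.
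\end{Theorem}

\begin{Corollary}
A curve $[0,T]\to\R^2$ is the trajectory of the disc in a weak solution whose vorticity is bounded in $L^p$ for every $p\in[1,\infty)$ if and only if it is of class $C^\infty$.
\end{Corollary}

For instance the disc may rest for a while, then describe a prescribed smooth path, and come to rest again. Prescribed trajectories were obtained in \cite{GKS} by means of a boundary control acting at all times. Here there is no control and no force, and only the initial state is chosen.

\begin{Remark}
For $\sigma=3$ the assumption of Theorem \ref{ThmReg} is the regularity $B^{1/3}_3$ of Onsager's theory, see \cite{CET}. The closest earlier work to (ii) is that of Isett \cite{Isett}, on $C^\alpha$ solutions on the torus without a body. By commutator estimates he obtains the exponent $1/(1-\alpha)$ for the fluid particles, and he controls material derivatives of the Littlewood--Paley pieces of the velocity up to the order $(1+\alpha)/(1-\alpha)$. The latter threshold is the counterpart of (ii). Our proof is different.
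\end{Remark}

\begin{Remark}
We do not decide the endpoint $\beta=\sigma$, nor whether (ii) is optimal within H\"older flows. The number $62$ has not been optimized. The solutions of Theorem \ref{ThmAll} are limits of Yudovich solutions and are irrotational near the disc. In general their vorticity has unbounded support and their total circulation is not zero.
\end{Remark}

To prove Theorem \ref{ThmReg} we remove from $v(t_0)$ the eddies which turn faster than a given rate $K$, whatever their size, and we compare $v$ with the resulting smooth solution during a time slightly shorter than $1/K$. The comparison is made between stream functions in $L^1$. In that norm the error is quadratic in what has been removed, and no energy inequality is needed. The same estimate shows that a single fast eddy saturates the bound, which leads to Theorem \ref{ThmSharp}. For Theorem \ref{ThmAll} we use distant, nearly circular vortex patches as oscillators, two for each Fourier mode of the desired velocity, and we tune them by Brouwer's theorem.

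\section{Preliminaries}

\subsection{Basic material}

We write $\jx=(1+|x|^2)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. In Sections 2 to 4, $K$ is a large parameter. We write $X\la Y$ if $X\leq C_\varepsilon K^\varepsilon Y$ for every $\varepsilon>0$, and $K^{O(1)}$ stands for a quantity bounded by a fixed power of $K$. Constants may depend on the body, on the exponents and on the assumed bounds for $v$, but not on $K$.

We use the following known results.

\begin{Theorem}[\cite{GLS,GS}]\label{ThmKnown}
(a) A continuous admissible field which tends to $0$ at infinity and has bounded, compactly supported vorticity generates a unique global Yudovich solution of \eqref{E1}--\eqref{E3}. Its vorticity is transported by $v-v_\So$ and its circulation around $\So$ is conserved. It remains smooth on $\overline\F$ if it is so initially. The trajectories of the body and of the fluid particles are $C^\infty$ in time.

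(b) Let $k\geq1$ and $q>2(k+1)$. There is $C$, depending only on $k$, $q$ and the body, such that the smooth solutions in (a) satisfy at each time, with $D=\partial_t+u\cdot\nabla$,
\begin{equation}\label{GSest}
\|D^ku\|_{W^{1,q/(k+1)}}+|h^{(k+1)}|+|\theta^{(k+1)}|\leq C\big(\|v\|_{W^{1,q}(\F)}+|P_v|\big)^{k+1}.
\end{equation}
\end{Theorem}

Part (a) is \cite[Theorems 1, 2 and Remark 3]{GS}. Part (b) is the inductive estimate of \cite[Section 3.1]{GS}; for a fixed $k$ it involves only finitely many derivatives of the boundary.

We call \emph{regular solution} a smooth solution as in (a) with finite energy, that is, with zero circulation at infinity. Such a solution satisfies $\nabla^jv=O(|x|^{-2-j})$.

\subsection{Added mass and stream function}

Let $\Phi_1,\Phi_2,\Phi_3$ be the Kirchhoff potentials. They are harmonic in $\F$, vanish at infinity, and have normal derivatives $\mathbf n_1$, $\mathbf n_2$, $x^\perp\cdot\mathbf n$. The matrix
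\[
\M:=\operatorname{diag}(m,m,\mathcal J)+\Big[\int_\F\nabla\Phi_i\cdot\nabla\Phi_j\Big]_{i,j}
\]
is symmetric and positive definite. Every admissible field can be written in a unique way as
\[
v=\nabla^\perp\psi_v+\sum_i(P_v)_i\nabla\Phi_i\quad\text{in }\F,\qquad\psi_v\in H^1_{loc}(\R^2),\quad\psi_v=0\text{ on }\So .
\]

Given $s$ as in \eqref{decay}, we fix $\gamma\in(3-2/s,3)$ and the integrable weight
\[
\varrho(x):=\jx^{-\gamma}.
\]
Integration along the rays issued from an interior point of $\So$ gives $\int\jx^{-\gamma'}|\psi_v|\lesssim\int\jx^{1-\gamma'}|\nabla\psi_v|$ for $\gamma'>2$. By H\"older's inequality there is therefore $c>0$ such that
\begin{equation}\label{hardy}
\int_\F\jx^c\varrho\,\big(|\psi_v|+\jx|\nabla\psi_v|+\jx|v|\big)\lesssim\|v\|_{L^s}+|P_v| .
\end{equation}

We call \emph{test field} a smooth admissible field $w$ with compactly supported curl and $w=O(|x|^{-2})$. Near infinity it has a stream function which is $O(|x|^{-1})$. Cutting off this function and using \eqref{decay}, we see that \eqref{weak} holds for $C^1$ families of test fields. Integration by parts, justified at infinity by \eqref{hardy}, gives
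\begin{equation}\label{pair}
\langle v,w\rangle=\M P_v\cdot P_w-\int_\F\psi_v\curl w .
\end{equation}

\subsection{Regularity lemma}

\begin{Lemma}\label{LemEll}
Given $\zeta\in C_c^\infty(\overline\F)$ and $P\in\R^3$, there is a unique test field with $\curl w=\zeta$ and $P_w=P$. If $|\zeta|\lesssim\varrho$, $|P|\leq1$, and if $\|\nabla\zeta\|_\infty$ and the radius of the support of $\zeta$ are $K^{O(1)}$, then
\[
|w|\lesssim\jx\varrho,\qquad|\nabla w|\la\varrho .
\]
\end{Lemma}

\begin{proof}
Uniqueness follows from \eqref{pair} with $v=w$. Extend $\zeta$ by a constant in $\So$ so that $\int_{\R^2}\zeta=0$. With $H(x)=x^\perp/(2\pi|x|^2)$, let $w_1=H*\zeta$. Then $w_1(x)=\int(H(x-y)-H(x))\zeta(y)\,dy$. Splitting the integral at $|y|=|x|/2$ and using $2<\gamma<3$, we find $|w_1|\lesssim\jx\varrho$. Also $w_1$ is bounded in $C^{1/2}$. We add to $w_1$ the gradient of the decaying solution of the exterior Neumann problem with datum $(w_\So-w_1)\cdot\mathbf n$. This datum has mean zero, so the correction is $O(\jx^{-2})$. This gives $w$ and the first bound.

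Schauder's estimate with exponent $\varepsilon$, used near $\partial\So$ and on the balls $B(x,|x|/2)$ for large $x$, gives
\[
|\nabla w(x)|\leq C_\varepsilon\big(\varrho(x)+\jx^\varepsilon[\zeta]_\varepsilon\big).
\]
The local seminorm $[\zeta]_\varepsilon$ is at most $\varrho(x)^{1-\varepsilon}K^{O(\varepsilon)}$ up to a constant, and it vanishes unless $|x|=K^{O(1)}$. The second bound follows.
\end{proof}

\subsection{Stability of the stream function in $L^1$}

The next estimate is used in the proofs of both Theorem \ref{ThmReg} and Theorem \ref{ThmSharp}.

\begin{Proposition}\label{PropStab}
Fix $\delta,N>0$. Let $v$ be a weak solution and $V$ a regular solution on $J=[t_0,t_1]$. Assume that on $J$
\[
1+\|V\|_{W^{1,\infty}}+|P_V|\leq L,\qquad L|J|\leq K^{-\delta},\qquad L+\|\psi_V\|_\infty=K^{O(1)} .
\]
Set $e:=v-V$ and $y(t):=|P_e|+\int_\F\varrho|\psi_e|$. Then, for $K$ large,
\begin{equation}\label{stab}
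\sup_Jy\la y(t_0)+K^{-N}+\int_J\int_\F\varrho|e|^2 .
\end{equation}
Moreover, almost everywhere on $J$,
\begin{equation}\label{force}
(\M P_e')_i=\int_\F\nabla^2\Phi_i\{e,e\}+O(Ly).
\end{equation}
\end{Proposition}

\begin{proof}
Let $w(t)$ be a family of test fields such that $P_w$ is constant and $\zeta=\curl w$ solves
\begin{equation}\label{transp}
\partial_t\zeta+(V-V_\So)\cdot\nabla\zeta=0 .
\end{equation}
Assume that Lemma \ref{LemEll} applies at each time. Subtracting the identities \eqref{weak} for $v$ and $V$, and using \eqref{pair}, we get
\begin{align*}
\frac{d}{dt}\langle e,w\rangle
&=\langle e,\partial_tw\rangle+b(V,e,w)+b(e,v,w)\\
&=-\int_\F\psi_e\partial_t\zeta+\int_\F e\cdot G+\int_\F(e\cdot\nabla w)\cdot e\\
&\quad+\int_\F\big[r_ew^\perp-e_\So\cdot\nabla w\big]\cdot v+m\,\ell_w^\perp\cdot(r_V\ell_e+r_e\ell_v),
\end{align*}
where
\[
G:=(V-V_\So)\cdot\nabla w+r_Vw^\perp+\sum_jV_j\nabla w_j .
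\]
By \eqref{hardy} the last line is $\la L|P_e|$ in absolute value. So is the contribution to $\int e\cdot G$ of the potential part of $e$, because $|G|\la L\jx\varrho$ and $\nabla\Phi_i=O(\jx^{-2})$. The remaining part is $\int\nabla^\perp\psi_e\cdot G=-\int\psi_e\curl G$. The main point is that the second derivatives of $w$ enter $\curl G$ only through a transport term:
\[
\curl G=(V-V_\So)\cdot\nabla\zeta+O(L|\nabla w|).
\]
With \eqref{transp} we obtain
\begin{equation}\label{ident}
\Big|\frac{d}{dt}\langle e,w\rangle-\int_\F(e\cdot\nabla w)\cdot e\Big|\la Ly .
\end{equation}
For $w=\nabla\Phi_i$ we have $|\nabla w|\lesssim\varrho$, there is no factor $K^\varepsilon$, and this is \eqref{force}.

Now fix $t\in J$. Let $R$ be a power of $K$ and let $\eta$ be an even mollifier at the scale $1/R$. Choose $P_w=P_e(t)/|P_e(t)|$, or $P_w=0$ if $P_e(t)=0$, and
\[
\zeta(t):=-\eta*\big(\varrho\,\mathbf 1_{B(0,R)}\operatorname{sign}\psi_e(t)\big).
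\]
By \eqref{pair},
\[
y(t)\lesssim\langle e,w\rangle(t)+\frac CR\int_\F\varrho|\nabla\psi_e|+\int_{|x|>R}\varrho|\psi_e| .
\]
By \eqref{hardy} and the assumptions on $V$, the last two terms are at most $K^{-N}$ if the power is large enough. Solve \eqref{transp} backward from $t$. The field $V-V_\So$ is tangent to $\partial\So$. Since $L|J|\leq1$, its flow on $J$ is uniformly bi-Lipschitz and changes $|x|$ by a bounded amount. Hence Lemma \ref{LemEll} applies on $[t_0,t]$, and $|\langle e,w\rangle(t_0)|\lesssim y(t_0)$. Integrating \eqref{ident} gives \eqref{stab} with the additional term $L|J|\sup_Jy$ on the right. This term is absorbed because $L|J|\leq K^{-\delta}$.
\end{proof}

\section{Proof of Theorem \ref{ThmReg}}

Assertion (ii) follows from the main statement with $\sigma=2/(1-\alpha)$. In case (i), $\Delta\psi_v=\curl v$ and $\psi_v$ vanishes on $\partial\So$, so that $v$ is bounded in $W^{1,p}$ uniformly locally. Then $v$ is bounded in $B^{1-1/p}_{2p}$ by Sobolev's embedding, and the main statement applies with $\sigma=2p$. From now on $v$ is bounded in $B^{1-2/\sigma}_\sigma$.

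\subsection{Removing the fast eddies}

The following decomposition is a thresholding of the kind used in nonlinear approximation \cite{DeVore}, adapted to the boundary condition.

\begin{Lemma}\label{LemDec}
At each time one can write $\psi_v=\psi^\sharp+\psi^\flat$, where $\psi^\sharp\in C^\infty_c(\overline\F)$ vanishes on $\partial\So$, the radius of its support and $\|\nabla^3\psi^\sharp\|_\infty$ are $K^{O(1)}$, and
\begin{equation}\label{dec}
\|\nabla\psi^\sharp\|_{W^{1,\infty}}\la K,\qquad\int_\F\varrho|\psi^\flat|\la K^{1-\sigma},\qquad\int_\F\varrho|\nabla\psi^\flat|^2\la K^{2-\sigma}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\mu=2-2/\sigma\in(1,2)$, and let $\|\cdot\|$ be the uniformly local $L^\sigma$ norm. Let $\psi$ be an extension of $\psi_v|_\F$ to the plane whose gradient has the regularity $B^{\mu-1}_\sigma$. Let $f_j$ be its convolution with an even mollifier at the scale $2^{-j}$. Then
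\begin{equation}\label{approx}
\|\nabla^k(f_j-\psi)\|\lesssim2^{j(k-\mu)}\quad(k=0,1),\qquad\|\nabla^kf_j\|\lesssim2^{j(k-\mu)}\quad(k\geq2).
\end{equation}
We use the trace inequality $\|f\|_{L^\sigma(\partial\So)}\lesssim2^{j/\sigma}(\|f\|+2^{-j}\|\nabla f\|)$. Since $\psi=0$ on $\partial\So$, it gives
\[
\|f_j\|_{W^{k,\sigma}(\partial\So)}\lesssim2^{j(k-\mu+1/\sigma)}
\]
for $k=0$ and $k\geq2$, hence also for $k=1$ by interpolation. Let $x^*$ be the projection of $x$ on $\partial\So$, and let $\chi_0$ be a cutoff with small support, equal to $1$ near $0$. The functions
\[
\psi_j(x):=f_j(x)-\chi_0\big(2^j\dist(x,\partial\So)\big)f_j(x^*)
\]
vanish on $\partial\So$ and satisfy \eqref{approx} in $\F$. Thus $g_j:=\psi_j-\psi_{j-1}$ satisfies $\|\nabla^kg_j\|\lesssim2^{j(k-\mu)}$ for all $k\geq0$. Also $\nabla\psi_0$ is bounded with all its derivatives.

For each $j\geq1$ take a smooth partition of unity $(\chi_Q)$ adapted to the dyadic squares of side $2^{-j}$, and set
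\[
A_Q:=\max_{0\leq k\leq3}2^{j(2-k)}\|\nabla^k(\chi_Qg_j)\|_{L^\infty(\F)} .
\]
Sobolev's inequality at the scale $2^{-j}$ gives $\sum A_Q^\sigma2^{-2j}\lesssim2^{j(2-\mu)\sigma}=2^{2j}$, where the sum runs over the squares of generation $j$ which meet a given unit ball. For these squares we deduce
\begin{equation}\label{cheb}
\sum_{A_Q>K}A_Q2^{-4j}\lesssim K^{1-\sigma},\qquad\sum_{A_Q>K}A_Q^22^{-4j}\lesssim K^{2-\sigma}.
\end{equation}
These two sums bound, on the ball, the $L^1$ norm and the square of the $H^1$ norm of $\sum_{A_Q>K}\chi_Qg_j$.

Let $2^{j_0}$ and $R$ be large powers of $K$, let $\chi\in C_c^\infty(\R^2)$ be equal to $1$ near $0$, and define
\[
\psi^\sharp:=\chi(x/R)\Big(\psi_0+\sum_{j=1}^{j_0}\ \sum_{A_Q\leq K}\chi_Qg_j\Big).
\]
The bounds on $\psi^\sharp$ hold because $j_0\lesssim\log K$. The remainder consists of three parts. The discarded squares satisfy \eqref{dec} by \eqref{cheb} and the integrability of $\varrho$. The parts $\chi(x/R)(\psi-\psi_{j_0})$ and $(1-\chi(x/R))\psi$ contribute negative powers of $2^{j_0}$ and of $R$. This follows from \eqref{approx}, \eqref{hardy}, and the bounds $\|\nabla\psi\|\lesssim1$ and $|\psi|\lesssim\jx$.
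\end{proof}

\subsection{The comparison solution}

Fix $\delta>0$ and an interval $J=[t_0,t_0+\tau]\subset[0,T]$ with $\tau$ small. Define $K$ by $\tau=K^{-1-2\delta}$. Let $V$ be the regular solution with $\psi_V(t_0)=\psi^\sharp(t_0)$ and $P_V(t_0)=P_v(t_0)$.

\begin{Lemma}\label{LemV}
On $J$ one has $\|V\|_{W^{1,\infty}}\la K$, $\|\psi_V\|_\infty=K^{O(1)}$, and $|P_V^{(k)}|\la K^{k+1}$ for every $k\geq0$.
\end{Lemma}

\begin{proof}
The vorticity $\Omega=\curl V$ is transported, so $\|\Omega\|_\infty\la K$. Let $Y=K+\|V\|_\infty+|P_V|$, so that $Y(t_0)\la K$. We work on the largest subinterval $[t_0,t']$ on which $Y\leq K^{1+\delta}$. There $\Omega$ is supported in a ball of radius $R=K^{O(1)}$ containing $\So$. Outside this ball $V_1-iV_2$ is holomorphic and $O(|x|^{-2})$, so $|V|\leq YR^2/|x|^2$. This bounds $\psi_V$, and by elliptic regularity
\[
\|V\|_{W^{1,q}}\leq C_qR^{2/q}(Y+\|\Omega\|_\infty).
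\]
The exponent $q$ in \eqref{GSest} is as large as we wish, so the right side of \eqref{GSest} is at most $C_\varepsilon K^\varepsilon Y^{k+1}$. For $k=1$, Morrey's inequality shows that the accelerations of the body and of all fluid particles are $\la K^{1+\delta}Y$. Hence $Y\leq2Y(t_0)$ for large $K$, and the subinterval is all of $J$. The bounds on $P_V^{(k)}$ follow from \eqref{GSest} and $\ell=Q^Th'$.

As long as $\|\nabla\Omega\|_\infty\leq2\|\nabla\Omega(t_0)\|_\infty$, Schauder's estimate on unit balls, with a small exponent, gives $\|\nabla V\|_\infty\la K$. By the transport equation $\|\nabla\Omega\|_\infty$ then grows by a factor $1+o(1)$ at most. So this condition also persists on $J$.
\end{proof}

\subsection{End of the proof}

We apply Proposition \ref{PropStab} with $L=K^{1+\delta}$ and $N=\sigma$. By \eqref{dec}, $y(t_0)\la K^{1-\sigma}$. To bound the quadratic term in \eqref{stab}, we use Lemma \ref{LemDec} again, at each time $t\in J$. Write $\psi_e=\psi^\flat+f$ with $f=\psi^\sharp-\psi_V$. The function $f$ is bounded, vanishes on $\partial\So$, and $\|\nabla f\|_{W^{1,\infty}}\la K$. Therefore
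\[
\int_\F\varrho|\nabla f|^2=-\int_\F f\div(\varrho\nabla f)\la K\int_\F\varrho|f|\la K\big(y+K^{1-\sigma}\big).
\]
Since $|P_e|^2\la Ky$, we get $\int\varrho|e|^2\la Ky+K^{2-\sigma}$. We insert this in \eqref{stab} and use $K\tau=K^{-2\delta}$ to absorb the term containing $y$. The result is
\begin{equation}\label{close}
\sup_J|P_v-P_V|\leq\sup_Jy\la K^{1-\sigma}.
\end{equation}

Fix an integer $k>\max(\sigma,\sigma/(2\delta))$, and let $\Delta^k_a$ denote the $k$-th difference with step $a$. By \eqref{close} and Lemma \ref{LemV},
\[
|\Delta^k_{\tau/k}P_v(t_0)|\la K^{1-\sigma}+\tau^kK^{k+1}\la\tau^{(\sigma-1)/(1+2\delta)},
\]
uniformly in $t_0$. The function $P_v$ is continuous, as one sees by taking $w=\nabla\Phi_i$ in \eqref{weak}. The characterization of H\"older spaces by finite differences shows that $P_v\in C^{\beta-1}([0,T])$ whenever $\beta-1<(\sigma-1)/(1+2\delta)$. As $\delta$ is arbitrary, and $\theta'=r$, $h'=Q\ell$, we obtain $(h,\theta)\in C^\beta$ for all $\beta<\sigma$.

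Finally, two solutions with the same initial data satisfy \eqref{close} with $t_0=0$ and the same $V$. The velocities of the body thus differ by $O(t^{\beta-1})$, and its positions by $O(t^\beta)$. \qed

\section{Proof of Theorem \ref{ThmSharp}}

In this section $s=2$ and $\|v\|:=\langle v,v\rangle^{1/2}$.

\subsection{Iteration}

\begin{Proposition}\label{PropEddy}
Let $V$ be a regular solution, $I$ a bounded open interval, $\beta>2p-1$ a noninteger, and $T,M,\varepsilon>0$. There is a regular solution $v$ such that
\[
\sup_{|t|\leq T}\|v-V\|\leq\varepsilon,\qquad\|\curl v\|_{L^1\cap L^p}\leq\|\curl V\|_{L^1\cap L^p}+\varepsilon,\qquad\|P_v\|_{C^\beta(I)}>M .
\]
\end{Proposition}

Let us first deduce the theorem. Enumerate the triples $(I,\beta,M)$ as above with rational parameters. Starting from any regular solution $v_0$, define $v_j$ by applying the proposition to $v_{j-1}$ and the $j$-th triple, with $\varepsilon_j\leq2^{-j}$ and with $T_j\geq j$ so large that $[-T_j,T_j]$ contains all the previous intervals. The condition $\|P\|_{C^\beta(I)}>M$, where the norm may be infinite, is open for uniform convergence. So if $\varepsilon_j$ decreases fast enough, each of these conditions holds for the limit $v$ of the $v_j$.

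The convergence holds in the energy norm, locally uniformly in time. Hence $v$ is a weak solution with constant energy, and its vorticity is bounded in $L^1\cap L^p$. Moreover $P_v\notin C^\beta(I)$ for all $\beta>2p-1$ and all $I$. This gives Theorem \ref{ThmSharp}.

\subsection{The profile}

We identify $\R^2$ with $\C$ and set $\Theta(z):=z/\bar z$.

\begin{Lemma}\label{LemProf}
Let $A\neq0$ be a symmetric trace-free matrix. There is a smooth solution $E(s,z)$ of the Euler equations in the whole plane, with $E(0)=\nabla^\perp\varphi_0$ and $\varphi_0\in C_c^\infty$, such that $\mathcal R(s):=\int A\{E,E\}\,dz$ is not a polynomial on $[0,\infty)$.
\end{Lemma}

\begin{proof}
The function $\mathcal R$ is bounded by conservation of energy, so it suffices to have $\mathcal R'(0)\neq0$. We have $A\{E,E\}=\operatorname{Re}(cE^2)$ with $c\neq0$, and we are free to rotate $E$. So we only need $\frac d{ds}\int E^2\neq0$ at $s=0$. Let $\varpi=\curl E=-2i\partial_zE$. Computing $\frac d{ds}\int z^2\varpi=2\int zE\varpi$ by parts and by symmetrization, we find
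\[
\frac d{ds}\int z^2\varpi=2i\int E^2=\frac i{2\pi}\iint\Theta(z-z')\varpi(z)\varpi(z').
\]
The derivative of the last double integral is
\[
\mathcal T(\varpi):=\iint\nabla\Theta(z-z')\cdot\big(E(z)-E(z')\big)\,\varpi(z)\varpi(z').
\]
For Kirchhoff's uniformly rotating elliptic patch, $\int z^2\varpi$ describes a circle at constant nonzero speed, so $\mathcal T\neq0$. Since the velocity is log-Lipschitz, this remains true after a slight mollification. Let $\varphi$ be the stream function of the mollified patch and $\Gamma$ its circulation. With a cutoff $\chi$ equal to $1$ near $0$, put $\varphi_0=\chi(z/R)(\varphi-\frac\Gamma{2\pi}\log R)$. The velocity is unchanged near the patch. On the annulus $|z|\sim R$ its gradient is $O(R^{-2})$. Hence $\mathcal T$ changes by $O(1/R)$, and any large $R$ works.
\end{proof}

The circulation and the impulse of $E$ vanish for all $s$. Thus its stream function $\varphi$, the derivative $\partial_s\varphi$ and its pressure $\Pi$ are $O(|z|^{-2})$, locally uniformly in $s$, and each derivative in $z$ gains a factor $|z|^{-1}$.

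\subsection{Proof of Proposition \ref{PropEddy}}

Constants may now depend on $V$. Fix $t_0\in I$ and a point $x_0\in\F$ where $A:=\nabla^2\Phi_1(x_0)\neq0$, and let $E$ be given by Lemma \ref{LemProf}. Fix an integer $k>\beta$, and then $s_0\geq0$ and $a>0$ such that $\Delta_a^k\mathcal R(s_0)\neq0$. For $d\to0$ set
\[
K:=\frac{d^{-2/p}}{|\log d|},\qquad J:=\Big[t_0,t_0+\frac{s_0+ka}K\Big].
\]
Then $Kd^{2/p}\to0$ and $Kd^2\to0$, while $K^{\beta+1}d^4\to\infty$.

Let $x(t)$ be the trajectory of $V-V_\So$ with $x(t_0)=x_0$, and let $\chi\in C_c^\infty(\F)$ be equal to $1$ near $x_0$. With $s=K(t-t_0)$ and $z=(x-x(t))/d$, define on $J$ the admissible field
\[
E_d:=\nabla^\perp\big[\chi(x)Kd^2\varphi(s,z)\big],\qquad P_{E_d}=0 .
\]
Let $v$ be the regular solution with $v(t_0)=V(t_0)+E_d(t_0)$. The added vorticity is $O(Kd^2+Kd^{2/p})$ in $L^1\cap L^p$, which gives the second assertion.

If $W$ is a smooth admissible field, with the decay of a regular solution, which solves \eqref{E1}--\eqref{E3} up to an error $F$ in the momentum equation, then $f=v-W$ satisfies
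\begin{equation}\label{relen}
\frac d{dt}\|f\|\lesssim\big(\|\nabla W\|_\infty+\|\jx\nabla W\|_{L^2}+\|W\|\big)\|f\|+\|F\|_{L^2}.
\end{equation}
Indeed $b$ is antisymmetric in its last two arguments, so that $\frac12\frac d{dt}\|f\|^2=-b(f,f,W)-\int F\cdot f$. Taking $W=V$, we get $\|v-V\|\lesssim Kd^2$ on bounded time intervals. This gives the first assertion.

Next take $W=V+E_d$ on $J$, adding $\chi K^2d^2\Pi(s,z)$ to the pressure. Near $x_0$, where $\chi=1$,
\[
F=(V-V_\So-x'(t))\cdot\nabla E_d+E_d\cdot\nabla V+r_VE_d^\perp=O(Kd\langle z\rangle^{-3}).
\]
On the rest of the support of $\chi$ we have $F=O(K^2d^4)$. So $\|F\|_{L^2}\lesssim Kd^2$. The coefficient in \eqref{relen} is $O(K)$ and $|J|\lesssim1/K$. Hence $e=v-V$ satisfies
\[
\|e-E_d\|\lesssim d^2=o(Kd^2)\quad\text{on }J .
\]
We now use Proposition \ref{PropStab}, with $L$ independent of $K$. Since $y(t_0)\lesssim Kd^4$ and $\int_J\|e\|^2\lesssim Kd^4$, we get $y\la Kd^4$, and so $y=o(K^2d^4)$ on $J$. By \eqref{force},
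\[
\frac1{K^2d^4}(\M P_e')_1\Big(t_0+\frac sK\Big)\longrightarrow\mathcal R(s)\qquad\text{for }0\leq s\leq s_0+ka .
\]
Taking the $k$-th difference with step $a/K$ gives $\|P_e\|_{C^\beta(I)}\gtrsim K^{\beta-1}K^2d^4\to\infty$. Since $P_V$ is a fixed smooth function, the third assertion follows. \qed

\section{Proof of Theorem \ref{ThmAll}}

By scaling and translation we may assume that the disc has radius $1$, that $T=1$ and that $g(0)=0$. We extend $g$ to $[-\pi,\pi]$ with the same regularity. The pressure exerts no torque on the disc, and we take $\theta=0$. We work in the fixed frame, with complex notation, and write $y=x-h(t)$ and $m_*=m+\pi$.

\subsection{Synthesis of a trigonometric polynomial}

Consider a Yudovich solution with zero circulation around the disc, whose vorticity $\omega$ stays away from the disc. For $|\eta|\leq1$ put $\mathcal C(t,\eta):=\int(y-\eta)^{-1}\omega\,dx$. The method of images gives
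\begin{equation}\label{images}
u(t,x)=\frac i{2\pi}\int\frac{\omega(x')\,dx'}{\bar x-\bar x'}+u^*(t,x),\qquad
u^*:=\frac1{\bar y^2}\Big(\overline{h'}-\frac i{2\pi}\mathcal C(t,1/\bar y)\Big),
\end{equation}
and Newton's law takes the classical form (compare \cite{SMBK})
\begin{equation}\label{disc}
m_*h''=-i\frac d{dt}\overline{\mathcal C(t,0)}+i\int u^*\omega\,dx .
\end{equation}
Let us recall why. Near the disc, the first term of \eqref{images} has a potential $\phi$, with $2\pi\nabla\phi(h)=-i\overline{\mathcal C(t,0)}$. On the circle the potential of $u$ is $2\phi-h'\cdot y$, up to a constant. The unsteady term in Bernoulli's law therefore gives the force $-i\frac d{dt}\overline{\mathcal C(t,0)}-\pi h''$. By Blasius' formula the quadratic term gives the conjugate of $\frac i2\oint(\bar u-\overline{h'})^2dy$, and by Cauchy's formula this integral equals $-i\int\overline{u^*}\omega$.

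Let $a=(a_n)_{|n|\leq N}$ be complex numbers, and set $\|a\|_k^2:=\sum(1+n^2)^k|a_n|^2$. We assume that $\|a\|_{63}\leq M$, and we let $\Lambda$ be a large parameter. To each index $\alpha=(n,\pm)$ with $n\neq0$ and $a_n\neq0$ we associate
\[
\lambda:=\Lambda|n|,\qquad\delta:=\lambda^{-2},\qquad R:=\lambda^{18},\qquad
x_\alpha:=\begin{cases}\pm R&\text{if }n>0,\\ \pm iR&\text{if }n<0.\end{cases}
\]
We omit the index $\alpha$ when there is no ambiguity. Let $\mathcal E_\alpha$ be an ellipse centered at $0$ with semi-axes $e^{\delta}$ and $e^{-\delta}$, so that $q^0_\alpha:=\int_{\mathcal E_\alpha}z^2$ has modulus $\frac\pi2\sinh2\delta$. We choose its orientation and a size $d_\alpha>0$ by requiring
\begin{equation}\label{tune}
2in\,d_\alpha^4\,\overline{q^0_\alpha}\,/\,\bar x_\alpha^3=m_*a_n/2 .
\end{equation}
We consider the Yudovich solution with zero circulation around the disc and
\[
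\omega(0)=\sum_\alpha(-2n)\mathbf 1_{x_\alpha+d_\alpha\mathcal E_\alpha},\qquad h(0)=0,\qquad h'(0)=\sum_{|n|\leq N}a_n .
\]
The patches $(n,+)$ and $(n,-)$ have the same circulation $\Gamma_\alpha=-2\pi nd_\alpha^2$. Since $|a_n|\leq M|n|^{-63}$, we have
\begin{equation}\label{sizes}
|n|d_\alpha^4\approx|a_n|\lambda^{56},\qquad d_\alpha\lesssim\Lambda^{14}n^{-2},\qquad\sum_\alpha|\Gamma_\alpha|\lesssim\Lambda^{28},
\end{equation}
and
\begin{equation}\label{sep}
|x_\alpha-x_{\alpha'}|\geq R/|n|=\Lambda\lambda^{17}\qquad\text{for }\alpha'\neq\alpha .
\end{equation}
Here and below, constants depend on $m$, on $M$ and on the order of differentiation, but not on $N$, $\Lambda$, $a$ or $\alpha$.

\begin{Proposition}\label{PropSyn}
There is $\Lambda_0=\Lambda_0(m,M)$ such that the following holds for $\Lambda\geq\Lambda_0$. For $|t|\leq\pi$ the patch $\alpha$ stays in $B(x_\alpha,\lambda^{17})$, and the error
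\[
\epsilon_a(t):=h'(t)-\sum_{|n|\leq N}a_ne^{int}
\]
satisfies, for every $k\geq1$,
\begin{equation}\label{syn}
\|\epsilon_a\|_{C^{k+1}([-\pi,\pi])}\leq\frac{C_k}\Lambda\Big(1+\sum_n|a_n||n|^k\Big).
\end{equation}
\end{Proposition}

Thus the error is small, and it is smoother by one derivative than the signal. The proof occupies the next two subsections. We fix $k$ and define $\nu\geq1$ by $\nu^k=1+\sum|a_n||n|^k$. Given an order $l\leq k$, we write
\begin{align*}
F\prec B&\quad\text{if }|\partial_t^jF|\lesssim B\nu^j\text{ for }0\leq j\leq l,\\
F\prec_nB&\quad\text{if }|\partial_t^jF|\lesssim B(|n|+\nu)^j\text{ for }0\leq j\leq l .
\end{align*}
These relations are compatible with products and with composition by smooth functions. By H\"older's inequality $\sum|a_n||n|^j\lesssim\nu^j$ for $j\leq k$, whence
\begin{equation}\label{sum}
F_\alpha\prec_n|a_n|B\text{ for all }\alpha\quad\Longrightarrow\quad\sum_\alpha F_\alpha\prec B .
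\end{equation}

\subsection{A nearly circular patch}

The quadrupole moment of a nearly circular patch oscillates at the frequency of Kelvin's elliptic mode. We need this fact over many periods and with derivatives, although we have no control on the boundary of the patch. The use of the moment of inertia below comes from the stability theory of circular patches \cite{WP,SV}.

\begin{Lemma}\label{LemPatch}
Let $n\neq0$ and $0<\delta\leq n^{-2}$. On a subinterval of $[-\pi,\pi]$ containing $0$, let the set $A(t)$ be transported by the field $-2n\,H*\mathbf 1_{A(t)}+f$, where $A(0)$ is an ellipse centered at $0$ with semi-axes $e^{\pm\delta}$. Assume that $f$ is smooth and divergence-free on a disc containing all the sets $A(t)$, and that $\nabla^jf\prec\delta^2$ at order $l$ for every $j\geq0$. Then the trajectories $Z(t)$ of the points of $A(0)$ and the moment $q(t):=\int_{A(t)}z^2$ satisfy, at order $l$,
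\[
Z'\prec_n|n|,\qquad|q-q(0)e^{-int}|\lesssim\delta^{3/2},\qquad\big(q-q(0)e^{-int}\big)'\prec_n|n|\delta^{3/2}.
\]
\end{Lemma}

\begin{proof}
\emph{The moment itself.} Let $\mathbb D$ be the unit disc. Since $|A|=\pi$,
\[
\mathcal I:=\int_A|z|^2-\frac\pi2=\int_{A\triangle\mathbb D}\big||z|^2-1\big|\gtrsim|A\triangle\mathbb D|^2 .
\]
The self-induced field does not contribute to $\mathcal I'$, so $|\mathcal I'|\lesssim\delta^2(1+\mathcal I)$. As $\mathcal I(0)\lesssim\delta^2$, we get $\mathcal I\lesssim\delta^2$. By symmetrization,
\[
q'=-\frac{in}\pi\iint_{A\times A}\Theta(z-z')+O(\delta^2).
\]
The function $\Theta*\mathbf 1_{\mathbb D}$ is bounded and Lipschitz. On $\mathbb D$ its $\partial_z$ derivative is $\pi z$, so by rotational covariance it equals $\pi z^2/2$ there. Hence it is $\pi z^2/2+O(||z|^2-1|)$ everywhere. Write $\mathbf 1_A=\mathbf 1_{\mathbb D}+(\mathbf 1_A-\mathbf 1_{\mathbb D})$ in the double integral. Since $\Theta$ is even and bounded, the result is $\pi q+O(\mathcal I)$. Thus
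\begin{equation}\label{osc}
|q'+inq|\lesssim|n|\delta^2,\qquad|q-q(0)e^{-int}|\lesssim|n|\delta^2\leq\delta^{3/2}.
\end{equation}

\emph{Derivatives of the trajectories.} Fix a time $t_0$, and regard $D_j:=\partial_t^jZ(t_0)$ as a function of the position $z\in A:=A(t_0)$. Let $\|\cdot\|_\varepsilon$ be the norm of $C^{1-\varepsilon}(A)$. For $\iota\geq0$ put
\[
T(F_1,\dots,F_\iota)(z):=\int_A\nabla^\iota H(z-z')\big\{F_1(z)-F_1(z'),\dots,F_\iota(z)-F_\iota(z')\big\}\,dz'.
\]
For small $\varepsilon$ we have, with a constant independent of the set $A$ of area $\pi$,
\begin{equation}\label{multi}
\|T(F_1,\dots,F_\iota)\|_{(\iota+1)\varepsilon}\lesssim\|F_1\|_\varepsilon\cdots\|F_\iota\|_\varepsilon .
\end{equation}
Indeed, for normalized factors the integrand is $O(1+|z-z'|^{-1-\iota\varepsilon})$. Compare two points $z$ at distance $\rho<1/2$. The region $|z-z'|<2\rho$ contributes $O(\rho^{1-\iota\varepsilon})$. For $2\rho<|z-z'|<1$ the difference of the integrands is $O(\rho^{1-\iota\varepsilon}|z-z'|^{-2})$. The remaining region contributes $O(\rho^{1-\varepsilon})$. This proves \eqref{multi}.

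By the chain rule, $D_{j+1}$ is a universal linear combination of the terms
\begin{gather*}
n\,T(D_{j_1},\dots,D_{j_\iota})\quad\text{with }j_1+\dots+j_\iota=j,\\
\partial_t^{j_0}\nabla^\iota f\{D_{j_1},\dots,D_{j_\iota}\}\quad\text{with }j_0+j_1+\dots+j_\iota=j,
\end{gather*}
where $j_1,\dots,j_\iota\geq1$. The bound on the integrand justifies, inductively, the differentiations under the integral sign. Let a tilde refer to the \emph{free} patch, with $f=0$, which coincides with $A$ at time $t_0$. By \eqref{multi}, multilinearity and induction, we have for every small $\varepsilon$
\begin{equation}\label{jets}
\|\widetilde D_j\|_\varepsilon\lesssim|n|^j\quad(j\geq1),\qquad\|D_j-\widetilde D_j\|_\varepsilon\lesssim\delta^2(|n|+\nu)^{j-1}\quad(1\leq j\leq l+1).
\end{equation}
This gives $Z'\prec_n|n|$.

\emph{Derivatives of the moment.} The free patch keeps the same $\mathcal I$ for all $t\in\R$. So the first bounds in \eqref{osc} and \eqref{jets} hold for it at all times. Hence $\widetilde q\,'+in\widetilde q$ is $O(|n|\delta^2)$ on $\R$, and its derivative of order $j$ is $O(|n|^{j+1})$ for every $j$. The Landau--Kolmogorov inequality between the orders $0$ and $4j$ improves the latter bound to $O(|n|^{j+1}\delta^{3/2})$. Together with the second bound in \eqref{jets}, this gives for $0\leq j\leq l$
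\[
q^{(j+1)}(t_0)=(-in)^{j+1}q(t_0)+O\big(|n|^{j+1}\delta^{3/2}+\delta^2(|n|+\nu)^j\big).
\]
The second bound in \eqref{osc} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{PropSyn}}

Let $u_\alpha$ be the velocity $u$ minus the Biot--Savart field of the patch $\alpha$. It is antiholomorphic near this patch. Define $c_\alpha$ by $c_\alpha'=u_\alpha(t,c_\alpha)$ and $c_\alpha(0)=x_\alpha$, and write the patch as $c_\alpha+d_\alpha A_\alpha(t)$. Then $A_\alpha$ evolves as in Lemma \ref{LemPatch}, with
\[
f_\alpha(t,z)=d_\alpha^{-1}\big(u_\alpha(t,c_\alpha+d_\alpha z)-u_\alpha(t,c_\alpha)\big).
\]
Let $Z_\alpha$ be any of its trajectories, and put
\[
\mathfrak m_\alpha:=\int_{A_\alpha}z,\qquad\mathfrak q_\alpha:=\int_{A_\alpha}z^2-q_\alpha^0e^{-int}.
\]
We prove by induction on $l\leq k$ that, at order $l$,
\begin{equation}\label{ind}
h,\,h'\prec1,\quad c_\alpha-x_\alpha\prec\lambda^{11},\quad Z_\alpha\prec_n|n|,\quad\mathfrak m_\alpha\prec_nd_\alpha\lambda^{-21},\quad\mathfrak q_\alpha\prec_n\lambda^{-3}.
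\end{equation}
We first assume \eqref{ind} at order $l$ and draw consequences at the same order. Note that the patch $\alpha$ then lies within $O(\Lambda^{14})$ of $c_\alpha$.

\subsubsection{Multipole expansion}

Let $\lambda^{17}\leq D\leq R$, and let $\Psi(t,\xi)\prec1/D$ be holomorphic in $|\xi|<D$. Taylor's formula at $\xi=0$ gives
\begin{equation}\label{multipole}
\int_{\text{patch }\alpha}\Psi(t,x-c_\alpha)\,\omega\,dx=\Gamma_\alpha\Psi(t,0)-nd^4\,\partial_\xi^2\Psi(t,0)\,q_\alpha^0e^{-int}+\mathfrak r_\alpha .
\end{equation}
The remainder collects the contributions of $\mathfrak m_\alpha$, of $\mathfrak q_\alpha$ and of the cubic Taylor remainder. By Cauchy's estimates,
\[
\mathfrak r_\alpha\prec_n|n|d^4\big(\lambda^{-21}D^{-2}+\lambda^{-3}D^{-3}+d|n|^3D^{-4}\big).
\]
Each term in the bracket is $O(\lambda^{-3}D^{-3})$. So, by \eqref{sizes},
\begin{equation}\label{rem}
\mathfrak r_\alpha\prec_n|a_n|\lambda^{-1}(R/D)^3,
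\end{equation}
while the quadrupole term in \eqref{multipole} is $\prec_n|a_n|(R/D)^3$.

\subsubsection{Estimate of the field acting on a patch}

Apply \eqref{multipole} to $\Psi=(c_\alpha+\xi-h-\eta)^{-1}$ with $D=R/2$. We have $\Psi(t,0)-1/x_\alpha\prec\lambda^{-25}$, and $\sum\Gamma_\alpha/x_\alpha=0$ by symmetry. With \eqref{sizes} and \eqref{sum} we get $\mathcal C\prec\Lambda^3$. Therefore
\begin{equation}\label{ustar}
u^*(t,c_\alpha+\xi)\prec\Lambda^3R^{-2}\qquad\text{for }|\xi|<R/2 .
\end{equation}

Now let $|\xi|\leq\lambda^{17}$ and $\alpha'\neq\alpha$. We expand the field created at $c_\alpha+\xi$ by the patch $\alpha'$, using $D=\frac12\min(|x_\alpha-x_{\alpha'}|,R_{\alpha'})$. This is allowed by \eqref{sep}. We have $R_{\alpha'}/D\lesssim|n|$: the ratio is bounded if $|n'|\geq2|n|$, and otherwise it is $O(|n'|)$ by \eqref{sep}. Summing with \eqref{sum}, we find
\begin{equation}\label{ext}
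u_\alpha(t,c_\alpha+\xi)-\frac i{2\pi}\sum_{\alpha'\neq\alpha}\frac{\Gamma_{\alpha'}}{\bar c_\alpha+\bar\xi-\bar c_{\alpha'}}\prec|n|^3 .
\end{equation}
The sum is $\prec\Lambda^{28}\lambda^{-17}\leq\lambda^{11}$. Hence $u_\alpha(t,c_\alpha+\xi)\prec\lambda^{11}$.

By Cauchy's estimates, for $|z|\lesssim|n|$ the field $f_\alpha$ and its derivatives in $z$ are $\prec|n|\lambda^{-6}\leq\delta^2/\Lambda$. So Lemma \ref{LemPatch} applies. Moreover $f_\alpha=f_1(t)\bar z+f_2$, with $f_1\prec\lambda^{-6}$ and $f_2(t,Z_\alpha)\prec_ndn^2\lambda^{-23}$, and we have $\mathfrak m_\alpha'=f_1\overline{\mathfrak m}_\alpha+\int_{A_\alpha}f_2$. Altogether,
\begin{equation}\label{vel}
c_\alpha'\prec\lambda^{11},\qquad Z_\alpha'\prec_n|n|,\qquad\mathfrak m_\alpha'\prec_n\Lambda^{-2}d\lambda^{-21},\qquad\mathfrak q_\alpha'\prec_n|n|\lambda^{-3},\qquad|\mathfrak q_\alpha|\lesssim\lambda^{-3}.
\end{equation}
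Consequently, if also $\partial_t\Psi\prec1/D$ in \eqref{multipole}, one more derivative of the remainder costs only a factor $|n|$ in \eqref{rem}:
\begin{equation}\label{rem2}
\mathfrak r_\alpha'\prec_n|a_n|\Lambda^{-1}(R/D)^3 .
\end{equation}

\subsubsection{Estimate of the force on the disc}

By \eqref{ustar}, \eqref{multipole} and \eqref{sum}, the last term of \eqref{disc} is $\prec\Lambda^{28+3-36}=\Lambda^{-5}$. To compute $\frac d{dt}\mathcal C(t,0)$ we differentiate \eqref{multipole}, with $\Psi=(c_\alpha+\xi-h)^{-1}$ and $D=R/2$. There are three contributions.

The remainders contribute $\prec\Lambda^{-1}$, by \eqref{rem2} and \eqref{sum}.

The monopoles contribute $-\sum\Gamma_\alpha(c_\alpha'-h')(c_\alpha-h)^{-2}$. By \eqref{ext}, up to an error $\prec\Lambda^{-5}$ this is
\[
-\frac i{2\pi}\sum_{\alpha\neq\alpha'}\frac{\Gamma_\alpha\Gamma_{\alpha'}}{(c_\alpha-h)^2(\bar c_\alpha-\bar c_{\alpha'})}.
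\]
This sum vanishes at $t=0$, because the configuration is symmetric under $x\mapsto-x$. Each term is at most $|\Gamma_\alpha\Gamma_{\alpha'}|\Lambda^{-53}$ at $t=0$, and its relative variation is $\prec\Lambda^{-6}$ by \eqref{ind} and \eqref{sep}. So the sum is $\prec\Lambda^{56-59}=\Lambda^{-3}$.

The quadrupole term is $-2nd^4q_\alpha^0e^{-int}(c_\alpha-h)^{-3}$. The function $x_\alpha^3(c_\alpha-h)^{-3}-1$ and its derivative are $\prec\lambda^{-7}$. Replacing $c_\alpha-h$ by $x_\alpha$ thus changes the derivative of this term by $\prec_n|a_n|\lambda^{-6}$. After this replacement, \eqref{tune} shows that the patches $(n,\pm)$ together contribute exactly $m_*(a_ne^{int})'$ to \eqref{disc}.

We have proved that
\begin{equation}\label{err}
\epsilon_a'\prec\Lambda^{-1}.
\end{equation}

\subsubsection{Conclusion}

At $t=0$ the bounds \eqref{ind} hold at order $0$, and $\epsilon_a(0)=0$. Suppose that they hold at order $0$, with a constant $C_*$, on an interval around $0$. Every term above whose bound depends on $C_*$ has a spare negative power of $\Lambda$. This is the case for the right side of \eqref{ext} compared with $\lambda^{11}$, for $f_\alpha$ compared with $\delta^2$, for $\mathfrak m_\alpha'$, and for $\epsilon_a'$. So if $\Lambda$ is large in terms of $C_*$, integration of \eqref{vel} and \eqref{err} returns \eqref{ind} with a constant which depends only on $m$ and $M$. Taking $C_*$ larger than this constant, we obtain \eqref{ind} at order $0$ on $[-\pi,\pi]$ by continuity. This fixes $\Lambda_0$, independently of $k$, and gives the location of the patches.

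If \eqref{ind} holds at an order $l<k$, then it holds at order $l+1$, by \eqref{vel}, \eqref{err} and the identity $h'=\sum a_ne^{int}+\epsilon_a$. Finally \eqref{err} at order $k$ is \eqref{syn}. \qed

\subsection{End of the proof}

Let $\chi\in C_c^\infty(-\pi,\pi)$ be equal to $1$ on $[0,1]$. We identify a function on $(-\pi,\pi)$ with the sequence of its Fourier coefficients, and denote by $S_N$ the projection on the modes $|n|\leq N$. Put $M:=1+\|\chi g'\|_{63}$ and
\[
\mathcal G(a):=S_N\big[\chi(g'-\epsilon_a)\big].
\]
On the ball $\|a\|_{63}\leq M$ we have $\sum|a_n||n|^{62}\lesssim M$. By \eqref{syn} we can fix $\Lambda\geq\Lambda_0$, independently of $N$, such that $\|\chi\epsilon_a\|_{63}\leq1$. Then $\mathcal G$ maps this finite-dimensional ball into itself.

The map $\mathcal G$ is continuous. Indeed, for fixed $N$, the initial vorticity is uniformly bounded, has uniformly bounded support, and depends continuously on $a$ in $L^4$; this includes the points where some $a_n$ vanishes, since the two patches then shrink to points. As $\int u^*\omega=\frac d{dt}\int x\omega$, equation \eqref{disc} expresses $h'$ as a smooth functional of the positions of the disc and of the particles of the patches. The same is then true of $u^*$ near the patches. The usual log-Lipschitz estimate for the flows and Osgood's lemma therefore show that $h'\in C([-\pi,\pi])$ depends continuously on $a$.

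By Brouwer's theorem $\mathcal G$ has a fixed point $a^N$. Let $h_N$, $v_N$, $\omega_N$ refer to the corresponding solution. On $[0,1]$,
\[
h_N'-g'=(S_N-1)\big[\chi(g'-\epsilon_{a^N})\big].
\]
This tends to $0$ uniformly, since the bracket is bounded in the norm $\|\cdot\|_{63}$. Hence $h_N\to g$ in $C^1([0,1])$.

Now let $g\in C^k$ with $k\geq2p+62$. By \eqref{syn} and the fixed point equation,
\[
\|a^N\|_{k-1}\leq C\Big(1+\sum_n|a^N_n||n|^{k-2}\Big)\leq C'+\frac12\|a^N\|_{k-1}.
\]
Here we applied the Cauchy--Schwarz inequality to the high modes, and $|a^N_n|\leq M$ to finitely many low modes. So $|a_n^N|\lesssim|n|^{1-k}$ uniformly in $N$. Since $\Lambda$ is fixed, \eqref{sizes} gives
\[
\|\omega_N\|_{L^1}+\|\omega_N\|_{L^p}^p\lesssim\sum_\alpha|n|^pd_\alpha^2\lesssim\sum_{n\neq0}|n|^{p+28-k/2}<\infty .
\]
The choices of $M$, $\Lambda$ and $a^N$ do not depend on $k$. So if $g\in C^\infty$, the same sequence satisfies this bound for every finite $p$.

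By \eqref{images}, the fields $v_N(t)$ are bounded in $L^{2p}(\F)\cap W^{1,p}_{loc}(\overline\F)$, hence relatively compact in $L^2_{loc}(\overline\F)$. For each test field $w$ the functions $\langle v_N,w\rangle$ are uniformly Lipschitz in time by \eqref{weak}, and test fields separate admissible fields by \eqref{pair}. By Ascoli's theorem a subsequence converges in $C([0,1];L^2_{loc}(\overline\F))$, and we can pass to the limit in \eqref{weak}. The limit is a weak solution with the required bounds on the vorticity, and $h=g$ on $[0,1]$. Theorem \ref{ThmAll} is proved. \qed

\end{document}
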